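# A rank condition for global identification of structural VARs and linear rational expectations models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second moments determine a linear structural model only up to a rotation of its shocks. We determine when given linear restrictions remove this ambiguity globally. For structural VARs with arbitrary affine restrictions, global identification holds at almost every parameter or at almost none. An explicit rank condition, checkable in randomized polynomial time, decides which. The generic number of equivalent structures is one, even, or infinite. We then obtain a necessary and sufficient rank condition for linear rational expectations models with arbitrary affine restrictions on the coefficients of lags, current values and expectations. Finally, if arbitrary affine restrictions may involve the shock loadings as well, the dichotomy fails and the decision problem is coNP-hard.

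## 1. Introduction

Al-Sadoon and Zwiernik [AZ] characterize observational equivalence in linear rational expectations models (LREMs) and give rank conditions for local identification. Their criterion for global identification is linear only when the impact matrix is assumed triangular, which rules out rotations in advance. Otherwise they reduce the question to whether a polynomial system has a unique solution, and remark that "there is little more that we can say analytically."

The difficulty already arises without expectations. It goes back to the study of covariance restrictions in simultaneous equations [KRL, Fi], and its basic form is:

> A matrix $X$ satisfies given linear restrictions. When does $XX'$ determine $X$ up to the signs of its columns?

Counting restrictions does not answer this. Consider the patterns

$$
\begin{pmatrix}*&0&0&*\\0&*&0&*\\0&0&*&*\\ *&*&*&0\end{pmatrix},
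\qquad
\begin{pmatrix}*&0&0&*\\ *&*&0&0\\0&*&*&0\\0&0&*&*\end{pmatrix}.
$$

Both are overidentified and generically locally identified. The first is generically globally identified: entries $12$, $13$, $23$ of $XX'$ give the last column, and the other columns follow. The second has more zeros, but generically has two solutions [DFS, Lemma 9].

### Previous results

- **Structural VARs (SVARs).** Rubio-Ramírez, Waggoner and Zha [RWZ] give a sufficient rank condition for global identification under homogeneous column-by-column restrictions. They also characterize exact identification; see [BK21] for a correction. Their condition fails for both patterns above. Bacchiocchi and Kitagawa [BK20, BK24] treat more general restrictions, including restrictions across regimes, by local conditions and numerical enumeration. Earlier results for special classes are in [HT, We].
- **LREMs.** Local rank conditions are in [Is, KN, AZ]. The global methods examine one parameter value by numerical search [QT] or Gröbner bases [KK].
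- **Graphical models.** For linear structural equations there are sufficient graphical criteria [FDD] and a polynomial-space decision procedure [DZBL]. Faster algorithms handle trees [GB] or formulas of bounded degree in acyclic graphs [HMS]. These works also allow correlated errors.
- **Gram matrices.** Uniqueness is known for sufficiently many restrictions in general position [BDES]. This does not cover a prescribed set of restrictions.

To my knowledge, no necessary and sufficient rank condition for global identification was known for overidentified SVARs, even under zero restrictions.

### What is new

Theorem 1 answers the question above at generic points, for every set of affine restrictions. These may be nonrecursive, inhomogeneous, cross-equation or cross-regime. Theorem 2 gives the corresponding condition for LREMs. Theorem 3 shows that no efficient test covers the full affine class of [AZ], unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

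The method comes from the rigidity theory of graphs. Sufficiency adapts Connelly's tangent-space argument [Co]. Necessity adapts the mod-two degree argument of Gortler, Healy and Thurston [GHT]. Their criterion does not carry over as it stands, because a change of sign of a shock can act as a reflection, and then the degree is undefined. Cholesky identification is an example. The main new step shows that these reflections can be removed one at a time, and that removing them is exactly recursive identification.

## 2. The rank condition

Let $\mathcal A\subseteq\mathbb R^{k\times m}$ be an affine subspace containing a matrix of rank $m$. Let $L$ be its direction space and $d=\dim L$. A property holds *generically* if it holds outside a proper algebraic subset of $\mathcal A$.

A *sign matrix* is a diagonal matrix with entries $\pm1$. Let $\nu(X)$ be the number of $Y\in\mathcal A$ with $YY'=XX'$, counted up to right multiplication by sign matrices. Call $X$ *globally identified* if $\nu(X)=1$.

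Write $Y\circ Z=YZ'+ZY'$, and define the linear spaces

$$
\begin{aligned}
T(X)&=\{X\circ H: H\in L\},\\
K(X)&=\{Z\in L: Z\circ H\in T(X)\text{ for all }H\in L\},\\
N(X)&=\{M\in\mathbb R^{m\times m}: XM\in K(X)\}.
\end{aligned}
$$

Generically, $T(X)$ is the tangent space to the set of reduced forms. The symmetric matrices $\Omega\perp T(X)$ are then the gradients of the model's overidentifying restrictions. The space $K(X)$ is the common kernel of the corresponding quadratic forms $H\mapsto\operatorname{tr}(H'\Omega H)$ on $L$.

**Definition.** Let $N\subseteq\mathbb R^{m\times m}$ be a linear space and $J\subseteq\{1,\dots,m\}$. Let $N_J$ consist of the $M\in N$ whose off-diagonal entries vanish in every row and column indexed by $J$. Say that $J$ *forces* $j$ if $Me_j\in\mathbb Re_j$ for all $M\in N_J$. Call $N$ *recursive* if $1,\dots,m$ can be ordered so that each index is forced by the set of its predecessors.

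Since $N_J$ shrinks as $J$ grows, this can be tested greedily: start from $J=\emptyset$ and keep adding forced indices.

**Theorem 1.**

1. For generic $X\in\mathcal A$, $X$ is globally identified if and only if $N(X)$ is recursive. If $N(X)$ is not recursive, $\nu(X)$ is even or infinite.
2. Either $N(X)$ is generically recursive, or it is generically not recursive. If $\mathcal A$ is given by rational data, which case holds can be decided in randomized polynomial time.
3. In the identified case, every rational function on $\mathcal A$ that is invariant under the sign changes preserving $\mathcal A$ is a rational function of $XX'$.
4. Part 1 remains true if matrices in a given proper algebraic subset $\mathcal Z\subset\mathcal A$ are not counted in $\nu$.

For column-by-column restrictions, the sufficient condition of [RWZ] says that $\{M:XM\in L\}$ is recursive. Replacing $L$ by $K(X)$ makes it necessary and sufficient.

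## 3. Proof of Theorem 1

Let $q(Y)=YY'$. Its derivative at $Y$ is $H\mapsto Y\circ H$. Let $r$ be the maximal rank of this map on $L$. Let $G$ be the group of sign matrices $D$ with $\mathcal AD=\mathcal A$. For complex matrices, a prime denotes transposition without conjugation.

### 3.1 Generic points, and part 2

Fix a basis $H_1,\dots,H_d$ of $L$. Then $N(X)$ is the projection onto the $M$-coordinate of the solution space of

$$
XM=Z,\qquad Z\circ H_a=X\circ W_a\quad(a=1,\dots,d), \tag{1}
$$

in the unknowns $M\in\mathbb R^{m\times m}$ and $Z,W_1,\dots,W_d\in L$. This linear system has $c=m^2+d(d+1)$ unknowns, and its coefficients are affine in $X$.

Whether $J$ forces $j$ is decided by comparing the ranks of two systems, each obtained from (1) by adding equations of the form $M_{il}=0$. There are finitely many such systems, and each generically has its maximal rank. This proves the dichotomy in part 2.

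The greedy test makes at most $m^2$ comparisons. At $X$ it therefore follows the generic run unless a certain nonzero product of minors, of degree at most $2m^2c$, vanishes. Draw the $d$ coordinates of $X$ independently and uniformly from $\{1,\dots,R\}$ and use exact arithmetic. By the Schwartz–Zippel lemma, the error probability is at most $2m^2c/R$. This proves part 2.

For the remaining parts, fix $X\notin\mathcal Z$ with the following properties.

- **(G1)** $X$ has rank $m$, $\dim T(X)=r$, and all the systems just described have their maximal ranks.
- **(G2)** Every $Y$ in the complexification $\mathcal A_{\mathbb C}$ with $q(Y)=q(X)$ satisfies $Y\circ L_{\mathbb C}=T(X)_{\mathbb C}$.
- **(G3)** If $r=d$, no such $Y$ lies in $\mathcal Z$, and none satisfies $YD\in\mathcal A_{\mathbb C}$ for a sign matrix $D\notin G$.

These properties are generic. This is clear for (G1).

For (G2), the Zariski closure $\mathcal V$ of $q(\mathcal A_{\mathbb C})$ is irreducible of dimension $r$. Its singular locus has smaller dimension. So does the closure of the image of the set where the derivative has rank less than $r$ [Ha, III.10.6]. For generic $X$, the point $q(X)$ avoids both sets. Then for every $Y$ in its fiber, $Y\circ L_{\mathbb C}$ is an $r$-dimensional subspace of the $r$-dimensional tangent space of $\mathcal V$ at $q(X)$, and hence equals it.

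The sets excluded in (G3) have dimension less than $d=\dim\mathcal V$. So $q(X)$ generically avoids their images too.

From now on, write $T,K,N$ for the spaces at $X$.

### 3.2 Three lemmas

**Lemma 1.** We have $K=XN$. Every $Y\in\mathcal A$ with $YY'=XX'$ equals $XV$ for an orthogonal $V\in I+N$, and the same holds over $\mathbb C$. Moreover, $(I+N)D=I+N$ for $D\in G$.

*Proof.* If $w'X=0$, then $w'Sw=0$ for all $S\in T$. For $Z\in K$ we have $Z\circ Z\in T$, so $\|Z'w\|^2=0$. Thus the columns of $Z$ lie in the column space of $X$, which gives $K=XN$.

By definition, $X+K$ is the set of $Y\in\mathcal A$ with $Y\circ L\subseteq T$. By (G2) it contains the fiber of $q$ through $X$, and its complexification contains the complex fiber. Writing $Y=XV$ and using the full rank of $X$ gives $VV'=I$.

Finally, $(YD)\circ H=Y\circ(HD)$, and $LD=L$ for $D\in G$. Hence $X+K$ is invariant under $G$. ∎

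The next lemma is a concrete form of the classical fact that a generic tangent space touches a variety along a linear space.

**Lemma 2.** For every $M\in N$ there is $W\in N$ with $MM'=W+W'$.

*Proof.* By (G1), the spaces $T(Y)$ and $K(Y)$ have constant dimension for $Y\in\mathcal A$ near $X$, so they vary smoothly. Choose a smooth $Z(Y)\in K(Y)$ with $Z(X)=XM$. Since $Z(Y)\circ Z(Y)\in T(Y)$, there is a smooth $U(Y)\in L$ with

$$Z(Y)\circ Z(Y)=Y\circ U(Y).$$

Differentiate at $X$ in a direction $H\in L$:

$$H\circ U=2\,Z\circ\dot Z-X\circ\dot U .$$

Here $\dot Z,\dot U\in L$ and $Z\in K$, so the right side lies in $T$. Since $H$ was arbitrary, $U(X)\in K$. Write $U(X)=2XW$ with $W\in N$. Then $XMM'X'=X(W+W')X'$, and $X$ has full column rank. ∎

**Lemma 3** (after [GHT]). Let $g:E\to F$ be a proper polynomial map between real affine spaces of the same positive dimension, and suppose $g$ is not surjective. Let $\Gamma$ be a finite group of affine automorphisms of $E$ that leave $g$ invariant. Suppose the fixed set of each nonidentity element has codimension at least two. Then the fiber over any regular value consists of an even number of $\Gamma$-orbits.

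*Proof.* Let $E_0$ be the union of these fixed sets. The derivative of $g$ is singular on $E_0$, because there it is unchanged by composition with a nonidentity linear map. Thus all regular values lie in $F^*=F\setminus g(E_0)$.

The set $g(E_0)$ is closed, semialgebraic and of codimension at least two. So $F^*$ is a connected manifold. The group acts freely on $g^{-1}(F^*)$, and $g$ induces a proper smooth map

$$g^{-1}(F^*)/\Gamma\longrightarrow F^*$$

between manifolds of the same dimension without boundary. For such a map, the number of preimages of a regular value is finite and constant modulo two. A point outside the image has no preimages, so this constant is zero. ∎

### 3.3 Sufficiency, and part 3

Suppose $N$ is recursive. Let $V=I+M$ satisfy $VV'=I$, with $M\in N_{\mathbb C}$. Assume $Ve_i=\pm e_i$ for all $i\in J$. Orthogonality gives $V'e_i=\pm e_i$ as well, so $M\in(N_J)_{\mathbb C}$. If $J$ forces $j$, then $Ve_j=te_j$, and $V'V=I$ gives $t=\pm1$. By induction, $V$ is a sign matrix. Lemma 1 gives $\nu(X)=1$.

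The fiber is finite, so $r=d$ by the constant rank theorem. By (G3), the complex fiber is exactly $XG$. In characteristic zero, the size of a generic fiber equals the degree of the extension of function fields. Hence $[\mathbb C(\mathcal A):\mathbb C(\mathcal V)]=|G|$.

The fixed field of $G$ contains $\mathbb C(\mathcal V)$ and has the same index, so the two fields coincide. This proves part 3. For the analogous agreement of real and complex uniqueness in rigidity theory, see [GT].

### 3.4 Necessity

Suppose $N$ is not recursive. If $r<d$, the fiber near $X$ is a manifold of positive dimension, so $\nu(X)=\infty$. This remains true when the closed set $\mathcal Z$ is removed.

Assume therefore that $r=d$. Since $X\circ XM=X(M+M')X'$, the space $N$ contains no nonzero skew-symmetric matrix. Let

$$\mathcal S=\{V\in O(m):XV\in\mathcal A\}.$$

By (G3), $\nu(X)$ is the number of $G$-orbits in $\mathcal S$, whether or not $\mathcal Z$ is removed.

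Let $P_J$ be the diagonal projection onto the coordinates in $J$, and put

$$
N^J=\{M\in N:P_JM=MP_J=0\},\qquad E^J=I+N^J,\qquad \Gamma^J=\{D\in G:DP_J=P_J\}.
$$

By Lemma 1, $\Gamma^J$ acts on $E^J$ by right multiplication. Call $J$ *removable* if:

- **(a)** for each $M\in N^J$ there is $W\in N^J$ with $MM'=W+W'$;
- **(b)** every $G$-orbit in $\mathcal S$ meets $E^J$;
- **(c)** every element of $N_J$ is the sum of an element of $N^J$ and a diagonal matrix;
- **(d)** $J$ can be ordered so that each index is forced by its predecessors.

The empty set is removable by Lemmas 1 and 2. Fix a maximal removable $J$. Then $N^J\ne0$. Otherwise (c) would show that $J$ forces every index, and $N$ would be recursive.

**Claim.** *The fixed set in $E^J$ of each nonidentity $D\in\Gamma^J$ has codimension at least two.*

Write $D=I-2P_S$, where $S$ is nonempty and disjoint from $J$. Since $D=ID\in E^J$, we have $P_S\in N^J$. The fixed set is $\{V\in E^J:VP_S=0\}$. It contains $I-P_S$ and has codimension $\dim(N^JP_S)\geq1$. So if the claim fails for $D$, then

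$$N^JP_S=\mathbb RP_S. \tag{2}$$

We show that (2) makes $J\cup S$ removable, contradicting maximality.

*(a)* Let $M\in N^{J\cup S}$, and choose $W\in N^J$ with $MM'=W+W'$. By (2), $WP_S=tP_S$ for some $t$. Since $MM'P_S=0$, we also have $P_SW=-tP_S$. Computing $P_SWP_S$ in both ways gives $t=0$. Hence $W\in N^{J\cup S}$.

*(b)* Let $V\in\mathcal S\cap E^J$. By (2) and orthogonality, $VP_S=\pm P_S$. Replacing $V$ by $VD$ if necessary, we have $VP_S=P_S$. Orthogonality then gives $P_SV=P_S$, so $V\in E^{J\cup S}$.

*(c)* Let $M\in N_{J\cup S}$. Write $M=M_0+\Delta$ with $M_0\in N^J$ and $\Delta$ diagonal. By (2), $M_0P_S=tP_S$. The matrix $M_1=M_0-tP_S\in N^J$ has zero columns in $S$. It has the same off-diagonal entries as $M$, so its rows in $S$ vanish too. Thus $M_1\in N^{J\cup S}$, and $M-M_1$ is diagonal.

*(d)* By (2) and property (c) for $J$, the matrix $MP_S$ is diagonal for every $M\in N_J$. So $J$ forces each index in $S$.

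This proves the claim.

Now put

$$F=I+\{W+W':W\in N^J\},\qquad g(V)=VV'.$$

By (a), $g$ maps $E^J$ into $F$. The two spaces have the same positive dimension, because $N^J$ contains no nonzero skew-symmetric matrix. The map $g$ is $\Gamma^J$-invariant, and it is proper because $\operatorname{tr}g(V)=\|V\|^2$. It is not surjective, because the positive semidefinite cone contains no line.

The fiber $g^{-1}(I)$ is $\mathcal S\cap E^J$. Suppose the derivative of $g$ at a point $V$ of this fiber annihilates $M\in N^J$. Then $(XV)\circ(XM)=0$. By (G2) and $r=d$, this implies $M=0$. So $I$ is a regular value.

By Lemma 3, $\mathcal S\cap E^J$ consists of an even number of $\Gamma^J$-orbits. If $V$ and $VD$ both lie in $E^J$, with $D\in G$, then $P_JD=P_JVD=P_J$, so $D\in\Gamma^J$. Together with (b), this puts these orbits in bijection with the $G$-orbits in $\mathcal S$. Hence $\nu(X)$ is even. This proves parts 1 and 4. ∎

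## 4. Structural VARs and feedback systems

In the framework of [RWZ], an SVAR has parameter $\theta=(A_0,A_+)$. The observationally equivalent parameters are $\theta V=(A_0V,A_+V)$ with $V\in O(m)$. Restrictions are imposed on a $k\times m$ matrix $f(\theta)$, where $f$ is a $C^1$ submersion on an open $O(m)$-invariant domain and $f(\theta V)=f(\theta)V$. Examples are the structural coefficients, or stacked impact and long-run responses.

**Corollary 1.** Under the restriction $f(\theta)\in\mathcal A$, the SVAR is globally identified up to signs at almost every parameter or at almost none. The first case holds exactly when $N(X)$ is generically recursive.

*Proof.* The parameter $\theta V$ satisfies the restriction exactly when $f(\theta)V\in\mathcal A$. The map $f:f^{-1}(\mathcal A)\to\mathcal A$ is a submersion, so preimages of null sets are null. Apply Theorem 1. ∎

The assumption that $\mathcal A$ contains a matrix of rank $m$ loses nothing. If $Xv=0$, the reflection along $v$ fixes $X$, so identification requires $\ker X$ to be a coordinate axis. If that happens on a set of positive measure, some column $j$ vanishes throughout $\mathcal A$. Generically every admissible $V$ then has $Ve_j=\pm e_j$, and we delete that column.

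**Breaks.** Models with several regimes are included. Take $X$ block diagonal, with one block per regime. Restrictions saying that some coefficients stay constant across regimes are linear in $X$.

**Just-identified models.** Suppose $k=m$ and $d=m(m+1)/2$, and the model is generically locally identified. Then $T(X)$ contains all symmetric matrices, so $K(X)=L$. Unless $X^{-1}L$ is generically recursive, almost every parameter therefore has a distinct observationally equivalent structure.

**Corollary 2.** Consider $y=\Lambda'y+e$, with $\Lambda$ supported on an arbitrary directed graph without self-loops and $\operatorname{Var}(e)=\Delta$ diagonal. Generic identifiability of $(\Lambda,\Delta)$ is decidable in randomized polynomial time. It is equivalent to identifiability by rational formulas.

*Proof.* We have $\operatorname{Var}(y)^{-1}=XX'$ with $X=(I-\Lambda)\Delta^{-1/2}$. Let $\mathcal A$ consist of the matrices supported on the edges and the diagonal, and let $\mathcal Z$ consist of those with a zero diagonal entry. Parameters correspond to invertible matrices in $\mathcal A\setminus\mathcal Z$ modulo column signs. The functions $\Lambda_{ij}=-X_{ij}/X_{jj}$ for $i\ne j$ and $\Delta_{jj}=X_{jj}^{-2}$ are sign-invariant. Apply Theorem 1. ∎

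## 5. Rational expectations models

### 5.1 Setting

Following [AZ], consider

$$
\sum_{i=-\lambda}^{\kappa}B_i\,\mathbb E_t y_{t-i}=\sum_{i=0}^{\kappa}A_i\varepsilon_{t-i},
\qquad y_t\in\mathbb R^n,\quad \varepsilon_t\in\mathbb R^m,\quad m\le n,
$$

where $\varepsilon_t$ is a martingale difference sequence with covariance $I$. Put $B(z)=\sum B_iz^i$ and $A(z)=\sum A_iz^i$. Let $[\cdot]_+$ delete negative powers from a Laurent series on the unit circle.

A *transfer function* is a real rational matrix $C(z)=\sum_{j\ge0}C_jz^j$ without poles in the closed unit disk. It is *invertible* if it has rank $m$ on the open disk, and *strictly invertible* if it has rank $m$ on the closed disk.

Call $B$ *determinate* if it has a canonical Wiener–Hopf factorization $B=B_-B_+$. Here $B_+$ is polynomial in $z$ and nonsingular for $|z|\le1$. The factor $B_-$ is polynomial in $z^{-1}$, nonsingular for $|z|\ge1$, and equal to $I$ at infinity.

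We use four facts from [AZ, Section 3 and Appendix A]. The first two go back to Onatski [On].

- **(F1)** The process $y_t=\sum C_j\varepsilon_{t-j}$ solves the model if and only if $[BC]_+=A$.
- **(F2)** If $B$ is determinate, $D\mapsto[BD]_+$ is invertible on the Hardy space $H^2$. The unique solution is $C=B_+^{-1}[B_-^{-1}A]_+$. Both $B_+$ and $[B_-^{-1}A]_+$ are polynomials of degree at most $\kappa$.
- **(F3)** Invertible transfer functions $C,\tilde C$ give the same spectral density if and only if $\tilde C=CV$ for some $V\in O(m)$.
- **(F4)** The determinate pairs $(B,A)$ with strictly invertible solution form an open set.

We impose the restrictions

$$B\in\mathcal B,\qquad A\in A^\circ+\mathcal M. \tag{3}$$

Here $\mathcal B$ is an arbitrary affine space and $A^\circ$ is a fixed polynomial matrix of degree at most $\kappa$. The set $\mathcal M$ is a linear space of such matrices with $\mathcal MQ\subseteq\mathcal M$ for all $Q\in\mathbb R^{m\times m}$.

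The leading case is $A=I$: each equation has its own shock and is divided by that shock's unknown standard deviation. The class also includes any known $A$, singular models included. It includes $A_0=I$ with unrestricted moving-average terms in chosen equations.

Let $\Theta$ be the set of determinate pairs satisfying (3) with strictly invertible solution. Fix $\theta=(B,A)\in\Theta$ with solution $C$. A *rival* is a pair $(\tilde B,\tilde A)$ satisfying (3), with $\det\tilde B\not\equiv0$, together with an invertible solution $\tilde C$ having the same spectral density as $C$. Rivals need not be determinate.

Call $\theta$ *globally identified* if every rival has $\tilde C=CD$ for a sign matrix $D$, and the only rival with $\tilde C=C$ is $\theta$ itself.

### 5.2 The rank condition

Define the affine space

$$
\mathcal A(\theta)=\{X\in\mathbb R^{m\times m}:[\tilde BC]_+\in A^\circ X'+\mathcal M\text{ for some }\tilde B\in\mathcal B\}.
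$$

It contains $I$. Consider two conditions.

- **(R1)** No nonzero $\dot B$ in the direction space of $\mathcal B$ satisfies $[\dot BC]_+\in\mathcal M$.
- **(R2)** The space $N(I)$, computed for $\mathcal A(\theta)$, is recursive.

Condition (R1) is the linear criterion of [AZ] for recovering the structure from known impulse responses. Condition (R2) determines whether the impulse responses can be recovered.

**Theorem 2.** Almost every $\theta\in\Theta$ is globally identified if and only if it satisfies (R1) and (R2). On each connected component of $\Theta$, global identification holds almost everywhere or almost nowhere. The two conditions require polynomially many rank computations, on matrices of polynomial size formed from the restrictions and $C_0,\dots,C_{(n+1)\kappa+\lambda}$.

*Proof.* **Step 1: finitely many equations.** This truncation is from [AZ]. Let $\hat A$ be a polynomial of degree at most $\kappa$. The matrix $\tilde BC-[\tilde BC]_+$ is polynomial in $z^{-1}$. By (F2),

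$$\det(B_+)\big([\tilde BC]_+-\hat A\big)$$

is therefore a Laurent polynomial of degree at most $(n+1)\kappa$. It is analytic at zero, so it is a polynomial. Hence $[\tilde BC]_+=\hat A$ if and only if their Taylor coefficients agree through order $(n+1)\kappa$. Together with §3.1, this proves the last assertion.

**Step 2: rivals.** If (R1) fails, then $(B+s\dot B,\,A+s[\dot BC]_+)$ is a rival with solution $C$ for all small $s$. So $\theta$ is not identified.

If (R1) holds, each $X\in\mathcal A(\theta)$ arises from a unique $\tilde B=B^X$, which is affine in $X$. Let

$$\mathcal Z=\{X\in\mathcal A(\theta):\det B^X\equiv0\}.$$

This algebraic set does not contain $I$. For orthogonal $V$, the condition $[\tilde BCV]_+\in A^\circ+\mathcal M$ is equivalent to $[\tilde BC]_+\in A^\circ V'+\mathcal M$. By (F1) and (F3), rivals correspond bijectively to orthogonal matrices $V\in\mathcal A(\theta)\setminus\mathcal Z$, with $\tilde C=CV$.

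**Step 3: genericity.** The space $\mathcal A(\theta)$ moves with $\theta$, so we must justify applying Theorem 1 at its particular point $I$.

Let $\mathcal E$ be the set of $\theta\in\Theta$ where (R1) holds but global identification is not equivalent to (R2). The Wiener–Hopf factors have bounded degree and are specified by first-order conditions over the reals. The coefficients of $C$ are rational in these factors and $A$. By Step 1 and the Tarski–Seidenberg theorem, $\mathcal E$ is semialgebraic. It is therefore null unless it has an interior point.

Suppose $\theta$ is an interior point. For $X\in\mathcal A(\theta)$ near $I$, put

$$\theta_X=\big(B^X,\ [B^XC]_+(X')^{-1}\big).$$

This pair satisfies (3) and tends to $\theta$ as $X\to I$. So $\theta_X\in\mathcal E$ for all $X$ near $I$. Its solution is $C(X')^{-1}$, and substitution in the definition gives

$$\mathcal A(\theta_X)=X^{-1}\mathcal A(\theta).$$

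The space $N$ is unchanged when an affine space and its base point are multiplied on the left by the same invertible matrix. Hence (R2) for $\theta_X$ says that $N(X)$, computed for $\mathcal A(\theta)$, is recursive. Likewise, the rivals of $\theta_X$ correspond to the orthogonal $V$ with $XV\in\mathcal A(\theta)\setminus\mathcal Z$.

Parts 1 and 4 of Theorem 1, applied to the fixed space $\mathcal A(\theta)$, now give $\theta_X\notin\mathcal E$ for generic $X$ near $I$. This is a contradiction, so $\mathcal E$ is null.

**Step 4: constancy on components.** The operator in (F2) depends linearly on $B$, and inversion of bounded operators is analytic. So each $C_j$ is real analytic in $\theta$. A real analytic matrix on a connected open set has its maximal rank almost everywhere. Thus the truth of (R1) is almost everywhere constant on each component.

By Step 1, the direction space of $\mathcal A(\theta)$ is a projection of the kernel of an analytic matrix. On a given component, Cramer's rule supplies analytic matrices that span this space outside a null set. Written with this spanning set, system (1) has analytic coefficients. The finitely many ranks that decide (R2) are then almost everywhere constant too. ∎

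### 5.3 Example: a change in monetary policy

Take the New Keynesian model with uncorrelated white-noise shocks and a known $\beta\in(0,1)$:

$$
\begin{aligned}
a_1(\pi_t-\beta\mathbb E_t\pi_{t+1}-\gamma x_t)&=\varepsilon_{1t},\\
a_2\big(x_t-\mathbb E_tx_{t+1}+\sigma(i_t-\mathbb E_t\pi_{t+1})\big)&=\varepsilon_{2t},\\
a_3(i_t-\phi\pi_t)&=\varepsilon_{3t}.
\end{aligned}
$$

For positive $\gamma,\sigma,\phi$, it is determinate exactly when $\phi>1$. Each row of $B$ lies in a two-dimensional space, and $B_0$ determines $B$. The solution is $C=B_0^{-1}$, so (R1) holds. Condition (R2) concerns $X=B_0'$, whose columns are supported on $(\pi,x)$, $(x,i)$ and $(\pi,i)$.

**One regime.** There are six parameters and six moments, and the restrictions are not recursive. By §4, almost every parameter has a distinct rival. For instance,

$$(\gamma,\sigma,\phi;a_1,a_2,a_3)=(t,\,t/c,\,ct;\ 1,\,1,\,1/c)\quad\text{and}\quad(1/t,\,1/(ct),\,c/t;\ t,\,t,\,t/c)$$

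give the same $B_0'B_0$. For $t=1/2$ and $c=3$, both are determinate, with Taylor coefficients $3/2$ and $6$. For $t=2$ and $c=1$, the rival is indeterminate.

**Two regimes.** Now let $(\phi,a_3)$ change once, while the first two equations stay fixed. Generically, the equations

$$\delta_1+\delta_2=\gamma^2,\qquad \delta_1\phi_1^2+\delta_2\phi_2^2=\sigma^{-2}$$

have a solution with $\delta_1\delta_2\ne0$. They allow us to choose symmetric matrices $\Omega_1,\Omega_2$ such that:

- the $(\pi,i)$ block of $\Omega_s$ is $\delta_s(1,\phi_s)'(1,\phi_s)$;
- the $(\pi,x)$ block of $\Omega_1+\Omega_2$ is $(\gamma,1)'(\gamma,1)$;
- the $(x,i)$ block of $\Omega_1+\Omega_2$ is $(1,-1/\sigma)'(1,-1/\sigma)$.

Let $H\in L$ have private-sector columns $u,v$ and policy columns $w^1,w^2$. With $\Omega=\operatorname{diag}(\Omega_1,\Omega_2)$,

$$
\operatorname{tr}(H'\Omega H)=(\gamma u_\pi+u_x)^2+(v_x-v_i/\sigma)^2+\sum_{s=1}^2\delta_s(w^s_\pi+\phi_sw^s_i)^2 .
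$$

The kernel of this form consists of the $H$ whose columns are multiples of the true ones. It contains $X$, so $\Omega\perp T(X)$, and hence it contains $K(X)$. Thus $N(X)$ consists of diagonal matrices and is recursive. One change in the policy rule makes the model globally identified almost everywhere.

## 6. Two limits on further generalization

### 6.1 The exceptional set cannot be dropped

Deciding whether a *given* rational $X$ is globally identified is coNP-hard. The argument parallels Saxe's for rigidity [Sa]. Let $\mathcal A$ consist of the block-diagonal matrices with blocks

$$
\begin{pmatrix}1&t_j\\-t_j&1\end{pmatrix}\ (j=1,\dots,p),\qquad
\begin{pmatrix}1&0\\ \sum_jt_j&1\end{pmatrix}.
$$

The matrix $XX'$ reveals exactly the numbers $t_j^2$ and $\sum t_j$. A point with nonzero integer $t_j$ is identified if and only if no nonempty subcollection sums to zero. This is the complement of the subset-sum problem.

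### 6.2 Joint restrictions on $B$ and $A$

Theorem 2 allows arbitrary affine restrictions on $B$, but not on $A$. Allowing both produces every polynomial identification problem, even in static models.

**Theorem 3.** Let $\Phi:\mathbb R^p\to\mathbb R^l$ be a polynomial map. There is a model $By=A\varepsilon$ with affine restrictions on the square matrices $(B,A)$, whose free parameters include a vector $h\in\mathbb R^p$, with the following property. At every parameter with nonsingular covariance, the equivalent structures modulo signs of shocks correspond bijectively to

$$\{\tilde h:\Phi(\tilde h)=\Phi(h)\}.$$

For rational $\Phi$, the model can be constructed in time polynomial in the degree of $\Phi$ and the length of its list of monomials.

Consequently, the almost-everywhere dichotomy fails for such models, and deciding whether they are globally identified almost everywhere is coNP-hard.

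*Proof.* We compute $\Phi$ inside the model and hide all intermediate values behind free parameters, in the spirit of randomizing polynomials [IK].

The variables are *base pairs* $b=(b_1,b_2)'$ and *outcomes* $y$. Each base pair depends only on its own two shocks. Each outcome is attached to one base pair and has reduced form $y=\Pi_yb+\varepsilon_y$, with its own shock $\varepsilon_y$. Knowing the covariance matrix is then the same as knowing the list $\Sigma$ of base covariance matrices and the list $\Pi$ of regression coefficients.

The parameters are $h$, auxiliary coefficients denoted by $r$, and four loadings for each base pair. Let $s,t$ be affine functions of $h$ and the existing auxiliary coefficients. We use two operations.

**Operation $P(s,t)$** adds a base pair and an outcome:

$$
b_1-tb_2=a_1\varepsilon_1,\qquad b_2=a_2\varepsilon_1+a_3\varepsilon_2,\qquad y+sb_1-rb_2=w\varepsilon_1+\varepsilon_y .
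$$

The new parameters are $a_1,a_2,a_3,w,r$. Here $\Pi_y=(w/a_1-s,\ r-tw/a_1)$, so

$$r=st+t\,\Pi_{y,1}+\Pi_{y,2}. \tag{4}$$

**Operation $Q(t,y)$** adds an outcome $\tilde y$ attached to the same pair as $y$:

$$\tilde y+ty-r_1b_1-r_2b_2=t\varepsilon_y+\varepsilon_{\tilde y}.$$

The new parameters are $r_1,r_2$, and

$$(r_1,r_2)=t\,\Pi_y+\Pi_{\tilde y}. \tag{5}$$

All entries of $B$ and $A$ are affine in the parameters, and $B$ is unit triangular in a suitable ordering. Both operations preserve the following property.

> $(*)$ For every $h$, every positive definite $\Sigma$ and every $\Pi$, the other parameters can be chosen to produce $(\Sigma,\Pi)$. The choice is unique up to the signs of the base shocks, and these signs do not affect the auxiliary coefficients.

Indeed, in $P$ the numbers $a_1,a_2,a_3$ form a Cholesky factor of the covariance of $(b_1-tb_2,b_2)$. Then $w=a_1(\Pi_{y,1}+s)$, and (4) gives $r$. In $Q$, equation (5) gives the new parameters.

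Call a function *represented* if it equals $s+\ell(\Pi)$, with $s$ as above and $\ell$ linear. If $g=s+\ell(\Pi)$ is represented, we can make $h_jg$ represented as follows. Apply $P(s,h_j)$. Then apply $Q(h_j,\cdot)$ to the new outcome and to each outcome occurring in $\ell$. Equations (4) and (5) give a representation of $h_jg$, involving at most two more outcomes than that of $g$. Starting from $g=1$, a monomial of degree $e$ is therefore represented after $O(e^2)$ operations.

Begin with $P(0,h_j)$ for every $j$, and then represent all monomials of $\Phi$. This gives $\Phi_i(h)=s_i+\ell_i(\Pi)$ for each $i$. Finally, choose one base variable $b_1$ and add the equations $y_i-s_ib_1=\varepsilon_{y_i}$, with no new parameters. Their reduced-form coefficients are $\Phi_i(h)-\ell_i(\Pi)$.

The covariance matrix now reveals exactly $(\Sigma,\Pi,\Phi(h))$. By $(*)$, each $\tilde h$ with $\Phi(\tilde h)=\Phi(h)$ gives exactly one equivalent structure up to signs. Different values of $\tilde h$ do not differ merely by signs of shocks, because for each $j$ one shock is proportional to $b_1-\tilde h_jb_2$. This proves the bijection.

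For $\Phi(h)=h^3-h$, there is one structure on a nonempty open set of parameters and there are three on another. So the dichotomy fails.

For a quartic $u(x)$, take $\Phi(x,v)=(x,\ v^3+u(x)v)$. If $u\ge0$ everywhere, $\Phi$ is injective. Otherwise, every point of some nonempty open set has a nontrivial fiber. Deciding whether $u(x)=\sum c_{ij}x_i^2x_j^2$ is nonnegative is the copositivity problem, which is coNP-complete [MK]. ∎

## 7. Scope

Theorems 1 and 2 concern identification of the whole model by equality restrictions. When the rank condition fails, a prior inequality may still exclude the rivals on part of the parameter space. Sign restrictions are one example. Requiring rivals to be determinate, as [AZ] do, is another (see §5.3). The sufficiency statements are unaffected by such inequalities.

In Theorem 2 with $A=I$, cross-equation restrictions must be affine in the coefficients after scaling to unit shock variances. As in [AZ], all variables are observed and solutions are invertible. General nonlinear restrictions are not covered by the rank condition. They contain the coNP-hard class of Theorem 3.
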